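\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sbr}[1]{\llbracket #1\rrbracket}
\newcommand{\tp}[1]{\langle #1\rangle}

\begin{document}
\title[Odd Lie polynomials]{Odd Lie polynomials and the Eulerian representations}
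\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure of the peak algebra is governed by the splitting $L=L_e\oplus L_o$ of the free Lie algebra into even and odd polynomials. We show that the bracket $\Lambda^2L_o\to L_e$ alone gives a presentation of the Eulerian representations of the symmetric groups. For $d\geq 4$, the quotient of $\Lambda^dL_o$ by the relations generated by the kernel of the bracket has as its multilinear part in $n$ letters the sign twist of the Eulerian representation with $(n+d)/2$ cycles. The statement fails for $d=3$. In its signed form, the result gives quadratic relations for the free Poisson algebra in weights at least $4$, and recovers all other weights by saturation. It follows from a construction that applies to every Lie superalgebra: the symmetric algebra of the odd part, modulo the kernel of the bracket, agrees from degree $4$ on with a Poisson algebra. We deduce that multiplication by the sign raises the degree of a function on $S_n$ by exactly $\lfloor n/2\rfloor$, provided that degree is at most $n/2-1$.
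\end{abstract}

\maketitle

\section*{Introduction}

A Lie polynomial is an element of the free Lie algebra $L\subseteq T(V)$, and a Lie monomial is a product of homogeneous Lie polynomials. Filtering the multilinear part of $V^{\otimes n}$ by the number of factors in a Lie monomial breaks the regular representation of $S_n$ into the \emph{Eulerian representations} $E_{n,1},\ldots,E_{n,n}$. The dimension of $E_{n,k}$ is the number $c(n,k)$ of permutations of $n$ letters with $k$ cycles.

These representations are generated by the Eulerian idempotents of the descent algebra~\cite{GR,Han,Reu}, and they occur as the cohomology groups of the space of configurations of $n$ points in $\mathbb{R}^3$~\cite{SW}. Their study goes back to Thrall~\cite{Thr}.

The peak algebra brought the parity of a Lie polynomial into this theory. Schocker~\cite{Sch} characterized the peak ideal by its action on Lie monomials that begin with an even factor. Aguiar, Nyman, and Orellana~\cite{ANO} characterized the peak algebra by the different ways in which it treats even and odd factors, and found in it idempotents that project onto $L_o$ and onto the subalgebra generated by $L_e$. Aguiar, Brauner, and Reiner~\cite{ABR} identified the representations generated by the peak idempotents: these sort Lie monomials by the number of odd factors.

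This paper concerns the map that ties the two halves of $L$ together,
\[\Lambda^2L_o\to L_e,\qquad f\wedge g\mapsto[f,g]\,.\]
We ask for the alternating forms $\omega(f_1,\ldots,f_d)$ on $L_o$ that depend on two of their arguments only through the bracket. Consider the forms that are multilinear in $n$ letters, with $n\equiv d \bmod 2$. For $d=2$ they make up a space of dimension $(n-1)!$, and for $d=3$ a space of dimension at least $(n-2)!$. For every $d\geq 4$ we find that the dimension is
\[c\Bigl(n,\frac{n+d}{2}\Bigr)\,,\]
and that the space is an Eulerian representation twisted by the sign.

\subsection*{Notation}
The field $\field$ has characteristic $0$. The vector space $V$ has a basis $x_1,x_2,\ldots$ with at least two elements, and with at least $n$ elements when $S_n$ is discussed. The \emph{multilinear part in $n$ letters} of a space built from $V$ is its component of degree $1$ in each of $x_1,\ldots,x_n$ and degree $0$ in the other letters. It is an $S_n$-module. The module $E_{n,k}$ is the multilinear part of $\Sym^kL$.

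Besides the commutator $[a,b]=ab-ba$, the tensor algebra carries the \emph{signed bracket}
\[\sbr{a,b}=ab-(-1)^{\deg(a)\deg(b)}ba\,.\]
The \emph{signed Lie polynomials} are the elements of the subspace $L^s$ generated by $V$ under this bracket. This is the free Lie superalgebra on $V$, with $V$ regarded as odd. We write $L=L_e\oplus L_o$ and $L^s=L^s_e\oplus L^s_o$ for the decompositions by parity of the degree.

Symmetric algebras and Poisson algebras are commutative in the ordinary sense, with no signs.

\subsection*{Contents}
It is convenient to work first with signed Lie polynomials, because alternating forms then become symmetric ones. In Section~\ref{S:symbols} we attach to each signed Lie polynomial a \emph{symbol} in the free Poisson algebra $P=\Sym L$. We grade $P$ so that odd polynomials have symbols of weight $1$ and even polynomials have symbols of weight $2$.

Sections~\ref{S:quadratic} and~\ref{S:poisson} deal with an arbitrary Lie superalgebra, with odd part $\p$. Let $\Omega$ be the quotient of $\Sym\,\p$ by the ideal generated by the kernel of the bracket. Two identities, in four and five variables, produce operators $q(x,y)$ on $\Omega_{\geq4}$ (Proposition~\ref{P:Q}). From them we build a Poisson algebra that coincides with $\Omega$ in all degrees from $4$ on (Theorem~\ref{T:poisson}).

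The closest earlier results that we know come from differential geometry. The dual of $\Omega$ is a prolongation in the sense of Cartan~\cite{KN}, and its alternating version is the skew-symmetric prolongation. Nagy~\cite{Nag} and Olmos and Reggiani~\cite{OR} proved that a proper irreducible subalgebra of $\mathfrak{so}_n(\mathbb{R})$ has no $3$-forms in its skew-symmetric prolongation, unless the representation is an adjoint one. Theorem~\ref{T:poisson} needs no hypothesis of irreducibility or finite dimension, and so it can be applied to free algebras.

The main results are in Sections~\ref{S:free} and~\ref{S:eulerian}. For the free Lie superalgebra, the symbol map $\Omega_d\to P_d$ is surjective when $d\geq2$ and bijective when $d\geq4$ (Theorem~\ref{T:free}). Every component of $P$, and hence every Eulerian representation, can be recovered from $\Omega$ (Corollary~\ref{C:saturation}). Section~\ref{S:eulerian} returns to ordinary Lie polynomials. It contains the presentation of $\sgn\otimes E_{n,k}$ (Theorem~\ref{T:eulerian}), the description of the forms $\omega$ (Corollary~\ref{C:forms}), a second presentation in terms of even polynomials (Corollary~\ref{C:even}), and the effect of the sign on the degree of a function on $S_n$ (Corollary~\ref{C:shift}). Example~\ref{Ex:sharp} shows that the bound $d\geq4$ is sharp.

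These results give presentations and inequalities between multiplicities. They do not give a tableau rule for the irreducible constituents of $E_{n,k}$; that case of Thrall's problem (see~\cite[Section 11.2]{HR}) is not settled here.

\section{Symbols of signed Lie polynomials}\label{S:symbols}

The free Poisson algebra on $V$ is $P=\Sym L$, with the bracket $\{\,,\}$ that extends the bracket of $L$. Give a Lie polynomial of degree $m$ the \emph{weight} $2-m$. A product of $k$ Lie polynomials of total degree $n$ then has weight $2k-n$. Let $P_d$ be the component of weight $d$, for $d\in\mathbb{Z}$. We have
\[P_dP_e\subseteq P_{d+e}\quad\text{and}\quad\{P_d,P_e\}\subseteq P_{d+e-2}\,,\]
and $E_{n,k}$ is the multilinear part of $P_{2k-n}$ in $n$ letters.

Let $T_d\subseteq T(V)$ be the span of the Lie monomials of weights $d,d-2,d-4,\ldots$. By the Poincar\'e--Birkhoff--Witt theorem,
\[T_d/T_{d-2}=P_d\,.\]
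The class of $a\in T_d$ in $P_d$ is its \emph{symbol}. If $a\in T_d$ and $b\in T_e$, then $ab\in T_{d+e}$ and $[a,b]\in T_{d+e-2}$. Their symbols are the product and the Poisson bracket of the symbols of $a$ and $b$.

\begin{lemma}\label{L:symbol}
We have $L^s_o\subseteq T_1$ and $L^s_e\subseteq T_2$. The resulting symbol maps $\sigma:L^s_o\to P_1$ and $\sigma:L^s_e\to P_2$ satisfy
\begin{equation}\label{E:symbol}
\sigma\sbr{f,g}=2\,\sigma(f)\sigma(g)\quad\text{and}\quad\sigma\sbr{k,f}=\{\sigma(k),\sigma(f)\}
\end{equation}
for $f,g\in L^s_o$ and $k\in L^s_e$.
\end{lemma}
\begin{proof}
If $f,g\in T_1$ and $k\in T_2$, then $\sbr{f,g}=fg+gf\in T_2$ and $\sbr{k,f}=[k,f]\in T_1$, with the stated symbols. Since $V\subseteq T_1$ and $L^s$ is spanned by left-normed brackets of letters, the inclusions follow by induction on the degree.
\end{proof}

\begin{remark}
After a change of parity,~\eqref{E:symbol} is the familiar rule for commutators of vectors and bivectors in a Clifford algebra. Formulas of the same kind underlie Kantor's construction of Jordan superalgebras from Poisson brackets~\cite{Kan}, and the map of Feigin and Shoikhet that sends commutators in a free algebra to $2$-forms~\cite{FS}.
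\end{remark}

\section{The quadratic algebra of a Lie superalgebra}\label{S:quadratic}

In this section and the next, $\g=\g_0\oplus\p$ is any Lie superalgebra, with odd part $\p$ and bracket $\sbr{\,,}$. The letters $x,y,f,g,h$ stand for arbitrary elements of $\p$. The bracket is symmetric on $\p$.

\begin{definition}\label{D:Omega}
Let $R$ be the kernel of the map $\Sym^2\p\to\g_0$ given by $fg\mapsto\frac12\sbr{f,g}$, and let
\[\Omega=\bigoplus_{d\geq0}\Omega_d:=\Sym\,\p/(R)\,.\]
We also set $\tp{f,g,h}:=\frac12\sbr{\sbr{f,g},h}\in\p$.
\end{definition}

Thus $\Omega_1=\p$, and $\Omega_2$ is identified with the subspace $\sbr{\p,\p}$ of $\g_0$. For $k\in\Omega_2$, the map $\sbr{k,\cdot\,}$ is a derivation of $\g$. It therefore preserves $R$ and induces a derivation $D_k$ of $\Omega$, with $D_{fg}(h)=\tp{f,g,h}$.

When $\g=L^s$, Lemma~\ref{L:symbol} shows that $\sigma$ extends to a morphism of graded algebras $\sigma:\Omega\to P$, and that
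\begin{equation}\label{E:sigma-triple}
\sigma\tp{f,g,h}=\{\sigma(f)\sigma(g),\sigma(h)\}=\sigma(f)\{\sigma(g),\sigma(h)\}+\sigma(g)\{\sigma(f),\sigma(h)\}\,.
\end{equation}
The bracket $\{\sigma(x),\sigma(y)\}$ has weight $0$ and does not come from $\Omega$. Its product with two symbols does, and this suggests the following definition for general $\g$.

Let $Q(x,y;f,g)\in\Omega_2$ be the expression that is symmetric and bilinear in $f,g$ and satisfies
\begin{equation}\label{E:defQ}
2Q(x,y;f,f)=f\tp{f,x,y}-f\tp{f,y,x}+x\tp{f,y,f}-y\tp{f,x,f}\,.
\end{equation}
It is alternating in $x,y$. When $\g=L^s$, substituting~\eqref{E:sigma-triple} in~\eqref{E:defQ} gives
\begin{equation}\label{E:sigmaQ}
\sigma\bigl(Q(x,y;f,g)\bigr)=\{\sigma(x),\sigma(y)\}\,\sigma(f)\sigma(g)\,.
\end{equation}

\begin{lemma}\label{L:four}
In $\Omega_2$,
\begin{equation}\label{E:four}
\tp{f,x,y}\,g=Q(x,y;f,g)+Q(f,y;x,g)\,.
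\end{equation}
\end{lemma}
\begin{proof}
The construction of $\Omega$ is functorial, so we may assume that $\g=L^s$ and that $f,g,x,y$ are four distinct letters. The multilinear part of $\Omega_2$ in these letters lies in that of $L^s$, which has dimension $3!=6$. By~\eqref{E:sigmaQ}, its image under $\sigma$ contains the six linearly independent elements of the form $\{x,y\}fg$. Hence $\sigma$ is injective on it. The two sides of~\eqref{E:four} have the same image, by~\eqref{E:sigma-triple} and~\eqref{E:sigmaQ}.
\end{proof}

\begin{lemma}\label{L:five}
The element $Q(x,y;f,g)\,h$ of $\Omega_3$ is symmetric in $f,g,h$.
\end{lemma}
\begin{proof}
We must show the vanishing of
\[\Theta(x,y,f,g,h):=Q(x,y;f,g)\,h-Q(x,y;f,h)\,g\,.\]
This is alternating in $x,y$ and in $g,h$. The left side of~\eqref{E:four}, multiplied by $h$, is symmetric in $g,h$. Therefore $\Theta(x,y,f,g,h)+\Theta(f,y,x,g,h)=0$, and $\Theta$ is alternating in its first three arguments. The symmetry of $Q$ in its last two arguments gives
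\begin{equation}\label{E:cyclic}
\Theta(x,y,f,g,h)+\Theta(x,y,g,h,f)+\Theta(x,y,h,f,g)=0\,.
\end{equation}

Fix $z_1,\ldots,z_5\in\p$. For $w\in S_5$, the element $\sgn(w)\,\Theta(z_{w(1)},\ldots,z_{w(5)})$ depends only on the set $\{i,j\}=\{w(4),w(5)\}$. Call it $\theta_{ij}$. Equation~\eqref{E:cyclic} says that
\[\theta_{ij}+\theta_{jk}+\theta_{ik}=0\]
for each triple $\{i,j,k\}$. In particular $\theta_{34}+\theta_{35}+\theta_{45}=0$. Let $s=\sum_{k=3}^5(\theta_{1k}+\theta_{2k})$. Summing over the six triples that contain exactly one of $1$ and $2$ gives $2s=0$. Summing over the three triples that contain both gives $3\theta_{12}+s=0$. Hence $\theta_{12}=0$, and since the $z_i$ are arbitrary, $\Theta=0$.
\end{proof}

\begin{proposition}\label{P:Q}
For $d\geq2$ there is a linear map $Q_{x,y}:\Sym^d\p\to\Omega_d$ with
\[Q_{x,y}(f_1\cdots f_d)=Q(x,y;f_1,f_2)\,f_3\cdots f_d\,.\]
It satisfies $Q_{x,y}(uv)=Q_{x,y}(u)\,v$ whenever $\deg u\geq2$. For $d\geq4$ it factors through $\Omega_d$.
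\end{proposition}
\begin{proof}
By Lemma~\ref{L:five}, the right side is symmetric in $f_1,\ldots,f_d$. This gives the first two assertions. In degree $d\geq4$, the ideal $(R)$ is spanned by products $ur$ with $r\in R$ and $\deg u\geq2$, and $Q_{x,y}(ur)=Q_{x,y}(u)\,r=0$.
\end{proof}

\section{The Poisson bracket}\label{S:poisson}

We want to regard $Q_{x,y}$ as multiplication by an element $\{x,y\}$ of degree $0$, and to form further brackets, which have negative degrees. Passing to a ring of fractions would kill the torsion of $\Omega$, and we need to keep $\Omega_{\geq4}$ intact. We use instead a truncated version of the usual construction of multipliers.

\subsection{Multipliers}
For $d\leq3$ let $N_d=\{u\in\Omega_d\mid u\,\Omega_{4-d}=0\}$. The sum $N$ of these spaces is an ideal. Let
\[B:=\Omega/N\,.\]
Then $B_d=\Omega_d$ for $d\geq4$, and
\begin{equation}\label{E:cancelB}
\text{if $b\in B_d$, $\ bB_m=0$, and $d+m\leq4$, then $b=0$.}
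\end{equation}
We use the same letter for an element of $\p$ and for its image in $B_1$.

For $e\leq0$, a \emph{multiplier} of degree $e$ is a $B$-linear map $B_{\geq2-e}\to B$ that is homogeneous of degree $e$. Its values lie in $B_{\geq2}$. Multipliers form a graded algebra $\C=\bigoplus_{e\leq0}\C_e$ under composition.

\begin{lemma}\label{L:multipliers}
The algebra $\C$ is commutative, and $Q_{x,y}$ induces a multiplier $q(x,y)\in\C_0$.
\end{lemma}
\begin{proof}
Let $c\in\C_e$ and $c'\in\C_{e'}$. For $u\in B_{2-e}$ and $v\in B_{2-e'}$,
\[cc'(uv)=c(u)\,c'(v)=c'c(uv)\,.\]
So $cc'-c'c$ vanishes on $B_{4-e-e'}$, which it maps to $B_4$. It vanishes in higher degrees by $B$-linearity, and in lower degrees by~\eqref{E:cancelB}.

For the second assertion, by Proposition~\ref{P:Q} it is enough to consider $u\in\Sym^d\p$, with $d=2$ or $3$, whose image in $B$ is zero. For each $v\in\Sym^{4-d}\p$ the image of $uv$ in $\Omega_4$ is zero, so $Q_{x,y}(u)\,v=Q_{x,y}(uv)=0$. Hence $Q_{x,y}(u)\in N$.
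\end{proof}

\begin{proposition}\label{P:A}
There is a commutative $\mathbb{Z}$-graded algebra $\A$ containing $B$ such that:
\begin{itemize}
\item[(A1)] $\A_d=B_d$ for $d\geq2$;
\item[(A2)] if $a\in\A_d$, $\ aB_m=0$, $\ m\geq 0$, and $d+m\leq4$, then $a=0$;
\item[(A3)] each multiplier of degree $e$ is multiplication by a unique element of $\A_e$.
\end{itemize}
\end{proposition}
\begin{proof}
Grade the commutative algebra $B\otimes\C$ by total degree. On its components of degree at least $2$, define a linear map to $B$ by $\ev(b\otimes c)=c(b)$. For homogeneous $z\in B\otimes\C$, $b\in B$, and $c\in\C$, we have
\[\ev(zb)=\ev(z)\,b\ \text{ if }\deg z\geq2,\qquad\ev(cz)=c\bigl(\ev(z)\bigr)\ \text{ if }\deg(cz)\geq2\,.\]
Let $K$ be the span of the homogeneous $z$ such that $\ev(zb)=0$ for all homogeneous $b\in B$ with $\deg(zb)\geq4$. It is stable under multiplication by $B$. It is also stable under multiplication by $\C$, by the second formula, because $\deg(czb)\geq4$ implies $\deg(zb)\geq4$. Let $\A=(B\otimes\C)/K$.

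By~\eqref{E:cancelB}, $K$ meets $B$ trivially, and in degrees at least $2$ it is the kernel of $\ev$. This gives the inclusion $B\subseteq\A$, (A1), and the existence in (A3). Since $B$ is generated by $B_1$, (A2) follows from the definition of $K$. It implies the uniqueness in (A3).
\end{proof}

We now regard $q(x,y)$ as an element of $\A_0$. It is bilinear and alternating in $x,y$, and $q(x,y)fg=Q(x,y;f,g)$ in $\A_2$. By Lemma~\ref{L:four} and (A2),
\begin{equation}\label{E:triple}
\tp{f,g,h}=f\,q(g,h)+g\,q(f,h)\quad\text{in }\A_1\,.
\end{equation}

\subsection{Derivations}
In general $\A$ is not generated by $\p$. For derivations of low degree, however, it behaves as if it were.

\begin{lemma}\label{L:derivations}
\begin{itemize}
\item[(i)] A homogeneous derivation of $\A$ of degree at most $2$ that vanishes on $\p$ is zero.
\item[(ii)] Let $s\leq0$, and let $\delta:\p\to\A_s$ be a linear map such that
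\[\sum_i\bigl(\delta(f_i)g_i+f_i\delta(g_i)\bigr)=0\quad\text{whenever}\quad\sum_if_ig_i\in R\,.\]
Then $\delta$ is induced by a derivation of $\A$ of degree $s-1$.
\end{itemize}
\end{lemma}
\begin{proof}
We show (i). Such a derivation $\delta$ vanishes on $B$, hence on $\A_{\geq2}$. Let $a\in\A_d$ with $d\leq1$. For $b\in B_{2-d}$ we have $\delta(a)b=\delta(ab)=0$, and this product has degree at most $4$. By (A2), $\delta(a)=0$.

We show (ii). By hypothesis, $\delta$ extends to a derivation $\Omega\to\A$. It vanishes on $N_d$, by descending induction on $d$, starting from $N_4=0$. Indeed, if $u\in N_d$ then $\delta(u)f=\delta(uf)-u\,\delta(f)=0$ for all $f\in\p$, and (A2) applies. So we have a derivation $\delta:B\to\A$.

Let $a\in\A_d$ with $d\leq1$, and let $e=d+s-1\leq0$. For $b\in B_{\geq2-e}$, the product $ab$ lies in $B$ by (A1). The map
\[b\mapsto\delta(ab)-a\,\delta(b)\]
is $B$-linear, so it is a multiplier of degree $e$. Let $\delta(a)\in\A_e$ be the element given by (A3). By uniqueness, this is linear in $a$ and agrees with the earlier value when $a\in B$. Thus $\delta$ is defined on all of $\A$.

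It remains to show that
\[\Delta(a,a'):=\delta(aa')-\delta(a)a'-a\,\delta(a')\]
vanishes for homogeneous $a,a'$. This is known if both have degree at least $2$. If $\Delta(a,a')$ has degree at least $2$, then $\deg a+\deg a'\geq3$, so one of the two elements lies in $B_{\geq2}$, and $\Delta(a,a')=0$ by construction. In the remaining case we may assume $\deg a\leq1$. Take $b\in B$ such that $\Delta(a,a')b$ has degree $4$. We have
\[\Delta(a,a')\,b=\Delta(a,a'b)+a\,\Delta(a',b)-\Delta(aa',b)\,.\]
The three values of $\Delta$ on the right have degree at least $3$, so they vanish. By (A2), $\Delta(a,a')=0$.
\end{proof}

For $x\in\p$, the map $f\mapsto q(x,f)$ satisfies the hypothesis of (ii). Indeed, by~\eqref{E:triple} the sum in question is $-\sum_i\tp{f_i,g_i,x}$, which is zero. We obtain a derivation $\iota_x$ of $\A$, of degree $-1$, with
\[\iota_x(f)=q(x,f)\,.\]
By (i), it depends linearly on $x$.

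\begin{lemma}\label{L:hamiltonian}
There is a linear map $a\mapsto H_a$ from $\A$ to the derivations of $\A$ such that $H_a$ has degree $\deg a-2$,
\begin{equation}\label{E:H}
H_a(h)=-\iota_h(a)\quad\text{for }h\in\p\,,
\end{equation}
$H_x=\iota_x$ for $x\in\p$, and $H_{bb'}=bH_{b'}+b'H_b$ for $b,b'\in B$.
\end{lemma}
\begin{proof}
For $u=f_1\cdots f_d\in\Sym^d\p$, let
\[H_u=\sum_{i=1}^d\Bigl(\prod_{j\neq i}f_j\Bigr)\iota_{f_i}\,.\]
These derivations satisfy~\eqref{E:H} and the product rule. If $d\leq3$ and the image of $u\in\Sym^d\p$ in $B$ is zero, then $H_u=0$, by~\eqref{E:H} and Lemma~\ref{L:derivations}(i). Such elements $u$ generate the kernel of $\Sym\,\p\to B$. By the product rule, $H_u$ depends only on the image of $u$ in $B$.

If $a\in\A_d$ with $d\leq1$, apply Lemma~\ref{L:derivations}(ii) to the map $h\mapsto-\iota_h(a)$. Its hypothesis is that $H_r(a)=0$ for $r\in R$, which we have just shown. This defines $H_a$. By Lemma~\ref{L:derivations}(i), it is linear in $a$ and agrees with the first definition on $B_0$ and $B_1$.
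\end{proof}

\begin{theorem}\label{T:poisson}
Let $\g$ be any Lie superalgebra. The formula $\{a,a'\}:=H_a(a')$ makes $\A$ a Poisson algebra, with a bracket of degree $-2$. The canonical map $\pi:\Omega\to\A$ is surjective in degrees at least $2$ and bijective in degrees at least $4$, and
\begin{equation}\label{E:pi-triple}
\pi\tp{f,g,h}=\{\pi(f)\pi(g),\pi(h)\}\,.
\end{equation}
\end{theorem}
\begin{proof}
The assertions about $\pi$ follow from (A1) and~\eqref{E:triple}. The bracket is a derivation in its second argument, so we must check antisymmetry and the Jacobi identity.

Fix $a\in\A$. The maps $b\mapsto H_b(a)$ and $b\mapsto-H_a(b)$ are derivations $B\to\A$, and they agree on $\p$ by~\eqref{E:H}. Hence $\{b,a\}=-\{a,b\}$ for $b\in B$. Now let $a$ and $a'$ both have degree at most $1$, and take $b\in B$ with $\deg(a'b)=2$. The derivations $H_{a'b}$ and $a'H_b+bH_{a'}$ have degree $0$ and agree on $\p$, so they are equal. Since $a'b\in B$,
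\[b\,H_{a'}(a)=H_{a'b}(a)-a'H_b(a)=-H_a(a'b)+a'H_a(b)=-b\,H_a(a')\,.\]
These products have degree $\deg a\leq1$. By (A2), $\{a',a\}=-\{a,a'\}$.

The bracket is thus an antisymmetric biderivation. It follows that
\[J(a,a',a''):=\{a,\{a',a''\}\}+\{a',\{a'',a\}\}+\{a'',\{a,a'\}\}\]
is alternating and is a derivation in each argument.

Let $k\in\Omega_2$. By~\eqref{E:triple}, $H_k$ agrees with $D_k$ on $\p$, hence $H_k\pi=\pi D_k$. Since $D_k$ comes from a derivation of $\g$, it acts on $Q(x,y;g,h)$ by the Leibniz rule in the four arguments. As $Q(x,y;g,h)=q(x,y)gh$ in $\A$, this gives
\[\bigl(H_k(q(x,y))-q(D_kx,y)-q(x,D_ky)\bigr)\,gh=0\,.\]
By (A2), the first factor is zero, that is, $J(k,x,y)=0$.

Fix $x,y$ and write $J(f)=J(f,x,y)\in\A_{-1}$. Taking $k=fg$ we obtain $fJ(g)=-gJ(f)$. Using this three times,
\[hg\,J(f)=-hf\,J(g)=gf\,J(h)=-gh\,J(f)\,.\]
So $J(f)B_2=0$, and $J(f)=0$ by (A2). Thus $J$ vanishes on $\p\times\p\times\p$.

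When two arguments of $J$ have degree at most $1$, it is a derivation of negative degree in the third. Three applications of Lemma~\ref{L:derivations}(i) show that $J$ vanishes whenever all its arguments have degree at most $1$. Such elements generate $\A$, so $J=0$.
\end{proof}

Before turning to free algebras we note a consequence in finite dimension. It has the same form as the classical theorem that an irreducible linear Lie algebra of finite type has zero second prolongation (see~\cite{KN}).

\begin{corollary}
Suppose that $\p$ is finite-dimensional and is spanned by the elements $\tp{f,g,h}$. If $\Omega$ is finite-dimensional, then $\Omega_4=0$.
\end{corollary}
\begin{proof}
The elements of $\pi(\p)$ are nilpotent. In characteristic $0$, a derivation of a commutative algebra sends nilpotent elements to nilpotent elements, so each $q(x,f)=\iota_x(f)$ is nilpotent. These elements span a finite-dimensional space $\mathfrak{q}$, hence $\mathfrak{q}^m=0$ for some $m$. By~\eqref{E:triple}, $\pi(\p)\subseteq\pi(\p)\,\mathfrak{q}$. Therefore $\pi(\p)=0$. Since $\pi$ is injective on $\Omega_4$, this space is zero.
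\end{proof}

\section{The free Poisson algebra}\label{S:free}

From now on $\g=L^s$, so that $\Omega=\Sym(L^s_o)/(R)$.

\begin{theorem}\label{T:free}
The symbol map $\sigma:\Omega_d\to P_d$ is surjective for $d\geq2$ and bijective for $d\geq4$.
\end{theorem}
\begin{proof}
We first prove injectivity. By Theorem~\ref{T:poisson} and the freeness of $P$, there is a morphism of Poisson algebras $\psi:P\to\A$ that agrees with $\pi$ on $V$. The space $L^s_o$ is generated by $V$ under the operation $\tp{\,,\,,\,}$. Comparing~\eqref{E:sigma-triple} with~\eqref{E:pi-triple}, we see that $\psi\sigma=\pi$ on $L^s_o$, and hence on $\Omega$. Since $\pi$ is injective in degrees at least $4$, so is $\sigma$.

We now prove surjectivity. Let $M_d=\sigma(\Omega_d)$. By~\eqref{E:sigmaQ},
\begin{equation}\label{E:M1}
\{\sigma(f),\sigma(g)\}\,M_d\subseteq M_d\qquad\text{for }d\geq2\text{ and }f,g\in L^s_o\,.
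\end{equation}
Together with the Leibniz rule, this gives
\begin{equation}\label{E:M2}
\{x,M_d\}\subseteq M_{d-1}\qquad\text{for }d\geq3\text{ and }x\in V\,.
\end{equation}
We claim that if $\ell\in L$ has degree $m\geq2$ and $d\geq m$, then $\ell M_d\subseteq M_{d+2-m}$. For $m=2$ this follows from~\eqref{E:M1}. For $m\geq3$ we may assume $\ell=\{x,\ell'\}$ with $x\in V$. If $u\in M_d$, then
\[\ell u=\{x,\ell'u\}-\ell'\{x,u\}\,.\]
By induction $\ell'u\in M_{d+3-m}$, with $d+3-m\geq3$. Also $\{x,u\}\in M_{d-1}$, with $d-1\geq m-1$. So both terms lie in $M_{d+2-m}$, by~\eqref{E:M2} and induction.

Let $d\geq2$. The space $P_d$ is spanned by products $\ell_1\cdots\ell_r\,u$, where the $\ell_i$ are Lie polynomials of degree at least $2$ and $u$ is a product of letters. The $\ell_i$ have weight at most $0$. If we start from $u$ and multiply by them one at a time, the weight therefore never falls below $2$, and the claim applies at each step. Hence $P_d=M_d$.
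\end{proof}

The components of $P$ of lower weight, including the negative ones, are also determined by $\Omega$.

\begin{corollary}\label{C:saturation}
Let $e\in\mathbb{Z}$ and $m\geq\max(4,4-e)$. Multiplication identifies $P_e$ with the space of $\Omega$-linear maps $\Omega_{\geq m}\to\Omega$ of degree $e$.
\end{corollary}
\begin{proof}
Identify $\Omega_{\geq4}$ with $P_{\geq4}$. Each element of $P_e$ gives such a map, and distinct elements give distinct maps because $P$ is a domain. Conversely, let $c$ be such a map. Then $x_2^m\,c(x_1^m)=x_1^m\,c(x_2^m)$. Since $P$ is a polynomial ring and $x_1,x_2$ are two of its variables, $c(x_1^m)=p\,x_1^m$ for some $p\in P_e$. For any $b\in\Omega_{\geq m}$ we have $x_1^m\,c(b)=b\,c(x_1^m)$, so $c(b)=pb$.
\end{proof}

\section{The Eulerian representations}\label{S:eulerian}

\subsection{The sign twist}
For a word $w$ with distinct letters, let $\sgn(w)$ be $-1$ raised to the number of its inversions, and let $\tw(w)=\sgn(w)\,w$. Extend $\tw$ linearly. Suppose that $a_1,\ldots,a_d\in T(V)$ are multilinear in disjoint sets of letters $I_1,\ldots,I_d$. Then
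\begin{equation}\label{E:twist}
\tw(a_1\cdots a_d)=\varepsilon(I_1,\ldots,I_d)\,\tw(a_1)\cdots\tw(a_d)\,,
\end{equation}
where $\varepsilon(I_1,\ldots,I_d)$ is the sign of the word that lists $I_1,\ldots,I_d$ in turn, each in increasing order. Since $\varepsilon(I_2,I_1)=(-1)^{\#I_1\#I_2}\varepsilon(I_1,I_2)$, we have
\begin{equation}\label{E:twist-bracket}
\tw[a_1,a_2]=\varepsilon(I_1,I_2)\,\sbr{\tw(a_1),\tw(a_2)}\,.
\end{equation}
In particular, $\tw$ exchanges multilinear Lie polynomials with multilinear signed Lie polynomials.

Let $\Omega'$ be the quotient of the exterior algebra $\Lambda L_o$ by the ideal generated by the kernel of the bracket $\Lambda^2L_o\to L_e$. Let $\Omega'_d(n)$ be the multilinear part in $n$ letters of its component of degree $d$. It is zero unless $n\geq d$ and $n\equiv d\bmod2$, which we assume from now on.

\begin{theorem}\label{T:eulerian}
The rule
\[f_1\wedge\cdots\wedge f_d\mapsto\text{the symbol in $P_d$ of }\tw(f_1\cdots f_d)\]
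defines a morphism of $S_n$-modules
\[\Omega'_d(n)\to\sgn\otimes E_{n,(n+d)/2}\,.\]
It is surjective for $d\geq2$ and bijective for $d\geq4$. In particular,
\[\dim\Omega'_d(n)=c\Bigl(n,\frac{n+d}{2}\Bigr)\qquad\text{for }d\geq4\,.\]
\end{theorem}
\begin{proof}
When the sets $I_j$ all have odd cardinality, $\varepsilon(I_1,\ldots,I_d)$ is alternating in them. Hence
\[f_1\wedge\cdots\wedge f_d\mapsto\varepsilon(I_1,\ldots,I_d)\,\tw(f_1)\cdots\tw(f_d)\]
is a linear isomorphism between the multilinear parts of $\Lambda^dL_o$ and $\Sym^dL^s_o$. By~\eqref{E:twist-bracket} it matches the two sets of relations, so it identifies $\Omega'_d(n)$ with the multilinear part of $\Omega_d$. By~\eqref{E:twist}, its composite with $\sigma$ is the stated rule. Since $\tw$ twists the action of $S_n$ by the sign, the result follows from Theorem~\ref{T:free}.
\end{proof}

\begin{example}\label{Ex:sharp}
For $n=8$, the multilinear part of $\Lambda^4L_o$ has dimension $1344+1120=2464$, the number of permutations of cycle type $(5,1,1,1)$ or $(3,3,1,1)$. Its quotient $\Omega'_4(8)$ has dimension $c(8,6)=322$.

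The map of Theorem~\ref{T:eulerian} need not be injective when $d<4$. We have $\Omega'_2=L_e$, so $\dim\Omega'_2(6)=120$, whereas $c(6,4)=85$. For $d=3$, let $\mathrm{tr}$ be the projection of $T(V)$ onto the space of cyclic words. The expression $\mathrm{tr}([f,g]h)$ is alternating in $f,g,h$, so it defines a linear map on $\Omega'_3(n)$. The image contains $\mathrm{tr}(\ell x_n)$ for each multilinear Lie polynomial $\ell$ in $x_1,\ldots,x_{n-1}$, and $\ell$ can be read off from this element. Hence $\dim\Omega'_3(n)\geq(n-2)!$. For $n=9$ this bound is $5040$, whereas $c(9,6)=4536$.
\end{example}

\subsection{Even Lie polynomials}
The peak idempotents $\rho_{(n)}$ of~\cite[Section 6]{ANO} project $T(V)$ onto the subalgebra generated by $L_e$~\cite[Section 7]{ANO}. The associated graded algebra of this subalgebra is $\Sym L_e$. It gives a second presentation.

\begin{corollary}\label{C:even}
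Let $n$ be even and $k\geq2$. Consider the quotient of $\Sym L_e$ by the ideal generated by the squares $[f,g]^2$, for $f,g\in L_o$. The multilinear part in $n$ letters of its component of degree $k$ is isomorphic to $\sgn\otimes E_{n,n/2+k}$.
\end{corollary}
\begin{proof}
For any vector space $U$, the kernel of the surjection $\Sym(\Lambda^2U)\to\bigoplus_k\Lambda^{2k}U$ is generated by the squares $(f\wedge g)^2$. Indeed, modulo these, polarization gives $(f\wedge g)(f\wedge h)=0$. The product $(f_1\wedge f_2)\cdots(f_{2k-1}\wedge f_{2k})$ is then alternating in the $f_i$, which provides the inverse map. Take $U=L_o$ and divide by the kernel of the surjection $\Lambda^2L_o\to L_e$. This identifies the component in question with $\Omega'_{2k}$, and Theorem~\ref{T:eulerian} applies.
\end{proof}

For a partition $\mu$ of $n$ with $m_i$ parts equal to $i$, let $\Lie_\mu$ be the multilinear part of $\bigotimes_i\Sym^{m_i}L_i$, where $L_i$ is the component of $L$ of degree $i$. These are Thrall's modules, and $E_{n,k}$ is the sum of those for which $\mu$ has $k$ parts.

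\begin{corollary}
Let $k\geq n/2+1$, and let $\lambda$ be a partition of $n$ with conjugate $\lambda'$. The multiplicity of the irreducible module $S^\lambda$ in $E_{n,k}$ is at most the multiplicity of $S^{\lambda'}$ in $\bigoplus_\mu\Lie_\mu$, where $\mu$ runs over the partitions of $n$ with $k-\lfloor n/2\rfloor$ parts, at most one of them odd.
\end{corollary}
\begin{proof}
Let $d=2k-n\geq2$. Grouping the factors in pairs shows that $\Omega'_d$ is a quotient of $\Sym^{d/2}L_e$ if $d$ is even, and of $\Sym^{(d-1)/2}L_e\otimes L_o$ if $d$ is odd. The multilinear part of this space is the stated sum, since $\lceil d/2\rceil=k-\lfloor n/2\rfloor$. By Theorem~\ref{T:eulerian}, it maps onto $\sgn\otimes E_{n,k}$.
\end{proof}

\subsection{Functions on the symmetric group}
Regard a function $\phi:S_n\to\field$ as a linear form on the multilinear part of $V^{\otimes n}$. We say that $\phi$ has \emph{degree} at most $j$ if it vanishes on all Lie monomials with fewer than $n-j$ factors, that is, on $T_{n-2j-2}$. The functions of degree at most $j$, modulo those of smaller degree, form the dual of $E_{n,n-j}$.

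\begin{remark}
This is the filtration of Varchenko and Gelfand~\cite{VG}: the degree of $\phi$ is its least degree as a polynomial in the indicator functions of the events ``$x_a$ precedes $x_b$''. To see this, view a product of $j$ indicators as a graph with $j$ edges. Lie polynomials are orthogonal to proper shuffles, so the product vanishes on a Lie monomial unless the graph is connected on the letters of each factor. This requires at least $n-j$ factors. One filtration is therefore contained in the other, and their dimensions agree by~\cite{VG}.
\end{remark}

A \emph{bracket form} of degree $d$ in $n$ letters is a linear form $\omega$ on the multilinear part of $\Lambda^dL_o$ such that
\[\sum_i\omega(f_i\wedge g_i\wedge h_3\wedge\cdots\wedge h_d)=0\quad\text{whenever}\quad\sum_i[f_i,g_i]=0\,.\]
These are the linear forms on $\Omega'_d(n)$. Dualizing Theorem~\ref{T:eulerian} answers the question of the introduction.

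\begin{corollary}\label{C:forms}
Let $d=n-2j\geq4$. The bracket forms of degree $d$ in $n$ letters are exactly the forms
\[\omega(f_1\wedge\cdots\wedge f_d)=(\sgn\cdot\phi)(f_1\cdots f_d)\,,\]
where $\phi$ is a function on $S_n$ of degree at most $j$. The form determines $\phi$ up to a function of smaller degree.\qed
\end{corollary}

\begin{corollary}\label{C:shift}
If $\phi$ is a nonzero function on $S_n$ of degree $j\leq n/2-1$, then $\sgn\cdot\phi$ has degree exactly $j+\lfloor n/2\rfloor$.
\end{corollary}
\begin{proof}
Let $d=n-2j\geq2$. The function $\phi$ vanishes on $T_{d-2}$ and induces a nonzero linear form on the multilinear part of $P_d$. Note that $\sgn\cdot\phi=\phi\circ\tw$.

Consider a multilinear Lie monomial with $k$ factors, $r$ of them odd. By~\eqref{E:twist} and Lemma~\ref{L:symbol}, its twist lies in $T_{2k-r}$, and $2k-r\equiv d\bmod2$. If $k<\lceil d/2\rceil$, then $2k-r\leq d-2$, so $\sgn\cdot\phi$ vanishes on the monomial.

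On the other hand, by Theorem~\ref{T:free} and~\eqref{E:symbol}, the space $P_d$ is spanned by the symbols of products of $\lfloor d/2\rfloor$ even signed Lie polynomials, with one more odd factor if $d$ is odd. So $\sgn\cdot\phi$ is nonzero on some Lie monomial with $\lceil d/2\rceil$ factors. Its degree is therefore $n-\lceil d/2\rceil=j+\lfloor n/2\rfloor$.
\end{proof}

The case $j=0$ says that the sign has degree $\lfloor n/2\rfloor$. Taking $\phi=\sgn$ then shows that the range of $j$ in Corollary~\ref{C:shift} cannot be enlarged.

\end{document}
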